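# Convergent Solutions of the Wheeler-DeWitt Equation of a Small Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the point-split Wheeler-DeWitt equation, together with the momentum constraints, for gravity coupled to a scalar field with any analytic potential. No symmetry or gauge condition is imposed on the metric. Every polynomial in the volume and the curvature integrals is the value at $\phi=0$ of an explicit solution. This solution is a series in the size of the universe, and we prove that it converges on every real-analytic configuration that is scaled small enough. The same method solves pure gravity with a cosmological constant carried by a three-form. For vacuum gravity with a fixed cosmological constant, we prove that no series of this kind exists.

## I. Introduction

Canonical quantum gravity requires a wave function that satisfies the Wheeler-DeWitt equation at every point of space [1]. Exact solutions are known after symmetry reduction, for example for cylindrical waves [2], and there is the Kodama state in connection variables [3]. Much less is known in the full metric representation.

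Sawayama [4] proposed to solve the equation for a small universe, by first finding a special solution and then building further solutions from it. He restricted the metric to be diagonal and dropped the momentum constraints. His final expression is formal: it contains an undefined coincident delta function, and convergence is not addressed.

Other work keeps the full metric.

- Horiguchi, Maeda and Sakamoto [5] introduced a strong coupling expansion for small universes. It reached second order, where a regulator parameter had to be tuned. More parameters were expected to be needed at higher orders.
- Kowalski-Glikman, Meissner and Błaut [6] found exact solutions built from a few local integrals. These depend on regulator constants, which are in part adjusted so that the solutions exist.
- Feng [7] found approximate solutions using a volume average.
- Freidel [8] and Chakraborty et al. [9] solved the equation asymptotically at large volume.

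We give solutions to all orders, prove convergence, and allow infinitely many free data (Theorem 2). The operator is fixed once by point splitting and has no adjustable constant. To our knowledge, this is the first convergence theorem for such a family of solutions of all the local constraints in $3+1$ dimensions.

The method has two steps. Step 1 constructs a formal Hamilton-Jacobi solution with a free constant $\lambda$, and bounds its $k$-th term by $B^k(2k-1)!$. Step 2 extracts one Laurent coefficient in $\lambda$ from the corresponding wave function. This produces a factorial denominator that cancels the growth.

The formal series in Step 1, its variables and its integrability argument come from the gradient expansion of Parry, Salopek and Stewart [10,11]; see also [12]. Salopek [11] also superposed such solutions, in the stationary phase approximation. Our estimate uses Nagumo's technique [13], and the factorial cancellation resembles that in progressive wave expansions [14]. The new results are the bound, the convergent quantum solutions, and the obstruction in vacuum.

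Section II defines the equation and gives two lemmas. Section III shows the two steps for gravity with a three-form. Section IV treats the scalar field and contains the main result. Section V concludes.

## II. Simplification of the Wheeler-DeWitt equation

Let $\Sigma$ be a closed real-analytic manifold of dimension $d\ge2$, and put $\hbar=16\pi G_N=1$. The fields are $u=(q_{ij},\phi)$, with momenta $\mathcal P=(\pi^{ij},p_\phi)$. The Hamiltonian constraint is $H=G(\mathcal P,\mathcal P)+U$, where

$$
G(\mathcal P,\mathcal P)=\frac1{\sqrt q}\Big(\pi_{ij}\pi^{ij}-\frac{\pi^2}{d-1}+\frac{p_\phi^2}2\Big),\qquad
U=\sqrt q\Big(-R+\frac12|\nabla\phi|^2+V(\phi)\Big).\tag{1}
$$

The potential $V$ is real analytic on $\mathbb R$ and includes the cosmological constant. We write $L'=\delta L/\delta u$, and $DL\cdot v$ for the derivative in the direction $v$.

**The operator.** A *local functional* is a finite sum of integrals $\int\sqrt q\,f(\phi)\,X$. Here $f$ is analytic, and $X$ is a complete contraction of the curvature, its covariant derivatives, and covariant derivatives of $\phi$. The *weight* of a term is its number of derivatives, with the curvature counting as two. Under $q\to s^2q$, a term of weight $2w$ is homogeneous of degree $d-2w$ in $s$.

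A *multilocal functional* is a polynomial $\Psi=f(L_1,\dots,L_p)$ in local functionals. It is diffeomorphism invariant, so it satisfies the momentum constraints. The second derivative of each $L_a$ is supported on the diagonal. Hence, for $x\ne y$,

$$
\frac{\delta^2\Psi}{\delta u(x)\delta u(y)}=\Psi''(x,y):=\sum_{a,b}\partial_a\partial_bf\;L_a'(x)\otimes L_b'(y).\tag{2}
$$

This kernel extends smoothly to $x=y$. Point splitting therefore defines the kinetic operator without subtractions:

$$
\mathcal K(x)\Psi=-\lim_{y\to x}G^{AB}(x)\frac{\delta^2\Psi}{\delta u^A(x)\delta u^B(y)}
=-\sum_{a,b}\partial_a\partial_bf\;G(L_a',L_b')(x).\tag{3}
$$

This realizes DeWitt's rule $\delta(0)=0$ [1]. It does not depend on factor ordering, because reordering changes only terms supported at $x=y$. The equation to solve is

$$
\big(\mathcal K(x)+U(x)\big)\Psi=0\qquad\text{for all }x\in\Sigma.\tag{4}
$$

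**Small universes.** A *size series* is a sum $\Psi=\sum_{j\ge j_0}\Psi^{(j)}$, with $\Psi^{(j)}$ multilocal and homogeneous of degree $j$. The operators act term by term, and each degree of (4) involves finitely many terms.

We call the series *convergent* if, for every real-analytic $(q,\phi)$, there is $s_0>0$ with the following property. At $(s^2q,\phi)$ with $0<s<s_0$, the series converges absolutely, and the series of kernels (2) converges uniformly on $\Sigma\times\Sigma$.

The limit $y\to x$ then commutes with the sum. Also, the sum determines its Laurent coefficients in $s$, and analytic fields are dense in smooth fields. So $\mathcal K\Psi$ depends only on the sum, and (4) is an equality of convergent series.

**Integrability.** For a pointwise bilinear form $g$ on momenta, define the field variation $g^\sharp E$ by $\langle g^\sharp E,\tilde E\rangle=g(E,\tilde E)$. The first lemma is the argument of [10].

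**Lemma 1.** *Let $\mathcal C=f(\phi)(G+b\sqrt q+zU)$, with $b,z$ constant, and put $g=fG$. For a local functional $\sigma$ and a function $N$ on $\Sigma$, let $h_N=\int N\,\mathcal C(u,\sigma')$ and $v_N=2Ng^\sharp\sigma'$. Then*

$$
Dh_N\cdot v_{\tilde N}=Dh_{\tilde N}\cdot v_N.\tag{5}
$$

*Proof.* By the Dirac algebra [15], $\{H(N),H(\tilde N)\}$ is the momentum constraint smeared with $q^{ij}(N\partial_j\tilde N-\tilde N\partial_jN)$. The term $b\sqrt q$ and the variation of $f$ contribute only terms proportional to $N\tilde N$, which cancel by antisymmetry. So $\{\mathcal C(N),\mathcal C(\tilde N)\}$ is also a smeared momentum constraint, and it vanishes at $\mathcal P=\sigma'$.

The chain rule gives

$$
Dh_N\cdot v_{\tilde N}=\int\frac{\delta\mathcal C(N)}{\delta u}\cdot v_{\tilde N}+D^2\sigma(v_N,v_{\tilde N}).
$$

On antisymmetrizing in $N,\tilde N$, the Hessian cancels and the vanishing bracket remains. ∎

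The lemma also holds without $\phi$, and after any pointwise change of field variables.

**The basic estimate.** Fix an analytic configuration $u_*$ and a point of $\Sigma$. Take analytic coordinates centered there, in which the metric at the center is the unit matrix. For $0<\rho\le\rho_0\le1$, let $\|\cdot\|_\rho$ be the supremum norm of holomorphic fields on the polydisc $|x^i|<\rho$. Matrices carry the operator norm.

In each model we choose a function $\delta_\rho(u)$ that measures the distance to the edge of the allowed fields. It will satisfy

$$
\delta_\rho\le\delta_{\rho'}\le1\ \ (\rho'\le\rho),\qquad
\delta_\rho(u+v)\ge\delta_\rho(u)-C_0\|v\|_\rho,\qquad
\delta_{\rho_0}(u_*)\ge\tfrac12 .
$$

Where $\delta_\rho>0$, all our local expressions will be holomorphic in the fields and their derivatives. Identities between them then extend from real to holomorphic fields by analytic continuation.

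For local expressions $E_k$, $k\ge1$, put $\Delta=\rho-\rho'$ and

$$
e_k=\sup\ \delta_\rho(u)^{2k-1}\,(\Delta/k)^{2k}\,\|E_k(u)\|_{\rho'}.\tag{6}
$$

The supremum is over $0<\rho'<\rho\le\rho_0$ and $\delta_\rho(u)>0$. Constants $C$ never depend on the orders $j,l,k$. Sums over $j+l=k$ always have $j,l\ge1$.

**Lemma 2.** *Let $g$ be a pointwise bilinear map whose coefficients are bounded where $\delta_\rho>0$. For $k=j+l$ and $\delta=\delta_\rho(u)>0$,*

$$
\|g(E_j,E_l)\|_{\rho'}\le C\,e_je_l\,(k/\Delta)^{2k}\,\delta^{-(2k-2)}.\tag{7}
$$

*If $g$ is scalar valued, then also*

$$
\|DE_j\cdot(Ng^\sharp E_l)\|_{\rho'}\le C\,k\,\|N\|_\rho\,e_je_l\,(k/\Delta)^{2k}\,\delta^{-(2k-1)}.\tag{8}
$$

*Suppose moreover that, with finite constants $b_k$ of which only finitely many are nonzero,*

$$
e_k\le b_k+C\sum_{j+l=k}e_je_l.\tag{9}
$$

*Then there is a constant $B$ such that*

$$
\|E_k(u)\|_{\rho_0/2}\le B^k(2k-1)!\qquad\text{whenever }\delta_{\rho_0}(u)\ge\tfrac12.\tag{10}
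$$

*Proof.* Inequality (7) follows from $j^{2j}l^{2l}\le k^{2k}$.

For (8), choose $\rho''=\rho'+j\Delta/k$. Then

$$
\frac j{\rho''-\rho'}=\frac l{\rho-\rho''}=\frac k\Delta .
$$

The direction $v=Ng^\sharp E_l(u)$ obeys

$$
\|v\|_{\rho''}\le C\|N\|_\rho\,e_l\,(k/\Delta)^{2l}\,\delta^{-(2l-1)}.
$$

On the disc $|\zeta|\le\delta/(2jC_0\|v\|_{\rho''})$ we have $\delta_{\rho''}(u+\zeta v)\ge\delta(1-\frac1{2j})$. Since $(1-\frac1{2j})^{-(2j-1)}\le3$, Cauchy's inequality in $\zeta$ gives

$$
\|DE_j\cdot v\|_{\rho'}\le6jC_0\,e_j\,(k/\Delta)^{2j}\,\delta^{-2j}\,\|v\|_{\rho''}.
$$

Multiplying the last two bounds proves (8).

Under (9), the series $\sum e_kz^k$ is majorized by the solution of $y=\sum b_kz^k+Cy^2$ with $y(0)=0$. This solution is analytic at $z=0$, so $e_k\le B_1^k$ for some $B_1$. Take $\rho=\rho_0$ and $\rho'=\rho_0/2$ in (6). Stirling's bound $k^{2k}\le C^k(2k-1)!$ gives (10). ∎

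## III. A simple example: gravity with a three-form

Let $d=3$, and replace the scalar by a three-form gauge field [16]. This field has no local degrees of freedom. Classical solutions are vacuum Einstein spaces whose cosmological constant is an integration constant.

The Gauss constraint says that $\Psi$ depends on the three-form only through its integral $T$ over $\Sigma$. We count $T$ as a local functional and scale it as $T\to s^3T$. With bare cosmological constant $\Lambda_0$, the equation is

$$
\Big(\mathcal K_q(x)-\tfrac12\sqrt q\,\partial_T^2+\sqrt q\,(2\Lambda_0-R)\Big)\Psi=0,\tag{11}
$$

where $\mathcal K_q$ is the metric part of (3). Write $G_q$ for the metric part of $G$, and $\mathcal V=\int\sqrt q$.

### Step 1: the special solution

We solve

$$
G_q(\sigma',\sigma')+\tfrac38\sqrt q-z\sqrt q\,R=0,\qquad\sigma=\mathcal V+\sum_{k\ge1}z^kS_k.\tag{12}
$$

Put $E_k=S_k'$ and $E_0^{ij}=\frac12\sqrt q\,q^{ij}$. Then $G_q(E_0,E_0)=-\frac38\sqrt q$ and $2G_q^\sharp E_0=-\frac12q$. So order zero holds, and order $k$ reads

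$$
\tfrac12q_{ij}E_k^{ij}=Q_k,\qquad Q_k=\sum_{j+l=k}G_q(E_j,E_l)-\delta_{k1}\sqrt q\,R .
$$

Assume the lower orders are solved, with $S_j$ of weight $2j$. Apply Lemma 1 to the series truncated after $S_{k-1}$. The coefficient of $z^k$ in (5), with $\tilde N=1$, gives

$$
D\Big(\int Q_k\Big)\cdot(Nq)=D\Big(\int NQ_k\Big)\cdot q=\frac{3-2k}2\int NQ_k .
$$

Hence order $k$ is solved at every point by

$$
S_k=\frac4{3-2k}\int Q_k,\tag{13}
$$

which has weight $2k$. In particular,

$$
S_1=-4\int\sqrt q\,R,\qquad S_2=-64\int\sqrt q\,\big(R_{ij}R^{ij}-\tfrac38R^2\big).
$$

To bound these terms, take $\delta_\rho(q)=1-2\|q-1\|_\rho$ with $\rho_0$ small. Cauchy's inequalities in $x$ give $e_1<\infty$. For $k\ge2$, differentiate (13) and use the symmetry of $D^2S_j$:

$$
(3-2k)E_k=4\sum_{j+l=k}\Big[(\partial_qG_q)(E_j,E_l)+2DE_j\cdot G_q^\sharp E_l\Big].\tag{14}
$$

Here $\partial_q$ acts on the coefficients of $G_q$. The factor $k$ in (8) is compensated by $2k-3$, so (7) and (8) give (9). Thus (10) holds.

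Cover $\Sigma$ by finitely many of the smaller polydiscs. Since $(3-2k)S_k=2\int q_{ij}E_k^{ij}$, the same bound holds for $S_k$, with a larger $B$.

Finally, let

$$
\beta(z)=\pm\big(\tfrac34-4\Lambda_0z\big)^{1/2}=\sum_{k\ge0}\beta_kz^k .
$$

From now on in this model, $S_k$ stands for $S_k+\beta_kT$, with $S_0=\mathcal V+\beta_0T$. Let $G$ include the three-form kinetic term, and let $U=\sqrt q(V-R)$ with $V=2\Lambda_0$. The series $\sigma=\sum_{k\ge0}z^kS_k$ then has three properties.

- **(P1)** $G(\sigma',\sigma')+zU=0$.
- **(P2)** $S_k^{\xi V}$ is polynomial in $\xi$, and $S_k^V(s\cdot u)=s^{d-2k}S_k^{s^2V}(u)$. The superscript indicates the potential, and $s\cdot u$ is the rescaled configuration. The term $S_0$ does not depend on $V$.
- **(P3)** At each analytic configuration there is $B$ such that $|S_k^{\xi V}|$ and $\sup_\Sigma|(S_k^{\xi V})'|$ are at most $B^k(2k-1)!$, for all $k\ge1$ and complex $|\xi|\le1$.

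### Step 2: the quantum solutions

The next lemma uses only (P1)–(P3), so it holds in either model and for any $d\ge2$. For an integer $M$, define

$$
\Phi_n=(-1)^n\sum_{p=0}^n\frac{S_0^{\,M+2n-p}}{p!\,(M+2n-p)!}\sum_{\substack{k_1+\dots+k_p=n\\k_i\ge1}}S_{k_1}\cdots S_{k_p}.\tag{15}
$$

Terms with $M+2n-p<0$ are omitted.

**Lemma 3.** *Under (P1)–(P3), $\sum_{n\ge0}\Phi_n$ is a convergent size series that solves the Wheeler-DeWitt equation.*

*Proof.* Put

$$
S=\lambda\,\sigma(\epsilon/\lambda^2)=\lambda S_0+\sum_{k\ge1}\epsilon^k\lambda^{1-2k}S_k .
$$

Expand $e^{iS}$ as a formal power series in $\epsilon$, with coefficients that are Laurent series in $\lambda$. The coefficient of $\epsilon^n\lambda^M$ is the multilocal functional $i^M\Phi_n$.

By (3), $\mathcal Ke^{iS}=G(S',S')e^{iS}$ coefficient by coefficient. Property (P1) therefore gives $(\mathcal K+\epsilon U)e^{iS}=0$, that is,

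$$
\mathcal K(x)\Phi_0=0,\qquad\mathcal K(x)\Phi_n=-U(x)\Phi_{n-1}\quad(n\ge1).\tag{16}
$$

By (P2),

$$
\Phi_n^V(s\cdot u)=s^{dM+(2d-2)n}\,\Phi_n^{s^2V}(u).\tag{17}
$$

Thus only finitely many $n$ contribute to each degree. The sum is a size series, and by (16) it solves the equation in every degree.

For convergence, let $B_0\ge1$ bound $|S_0|$ and $\sup|S_0'|$ at the given configuration. For $n\ge1$,

$$
\prod_{i=1}^p(2k_i-1)!\le(2n-p)!,\qquad\frac{(2n-p)!}{(M+2n-p)!}\le(2n)^{|M|}.
$$

There are $2^{n-1}$ ordered decompositions of $n$. Hence (P3) gives

$$
|\Phi_n^{\xi V}(u)|\le(2nB_0)^{|M|}\,(2BB_0^2)^n\qquad(|\xi|\le1).\tag{18}
$$

Each monomial in (15) has $M+2n$ factors. The kernel (2) is obtained by replacing two of them by their gradients. It therefore obeys (18) with an extra factor $(|M|+2n)^2$, uniformly on $\Sigma\times\Sigma$.

After division by $s^{dM}$, the right side of (17) is a polynomial in $s$. By (18), the sum of these polynomials converges locally uniformly on the complex disc

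$$
|s|<\min\big\{1,\ (2BB_0^2)^{-1/(2d-2)}\big\}.
$$

Its Taylor series, which is the size series divided by $s^{dM}$, converges absolutely there. The same argument applies to the kernels. ∎

For $M\ge0$, the term of lowest degree is $\Phi_0=S_0^M/M!$. We have proved the following.

**Theorem 1.** *On every closed three-manifold, for every $\Lambda_0$, every integer $M\ge0$ and either sign, equation (11) has a convergent solution whose term of lowest degree is $(\mathcal V\pm\frac{\sqrt3}2T)^M$. It satisfies the momentum and Gauss constraints.*

For example, take $\Lambda_0=0$ and $M=0$, and write $Y=\mathcal V\pm\frac{\sqrt3}2T$. Then

$$
\Psi=1+4Y\!\int\!\sqrt q\,R+4Y^2\Big(\int\!\sqrt q\,R\Big)^2-\frac{32}3Y^3\!\int\!\sqrt q\,\big(R_{ij}R^{ij}-\tfrac38R^2\big)+\cdots .
$$

The variable $T$ cannot simply be removed.

**Proposition.** *Let $d=3$ and let $\Lambda$ be any constant. A size series in $q$ alone that solves $(\mathcal K_q+\sqrt q(2\Lambda-R))\Psi=0$ is zero, whether or not it converges.*

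*Proof.* Choose a basis $I_a$ of the local functionals of $q$, with weights $2w_a$. There are finitely many of each weight. Their gradients are linearly independent, since a combination with zero gradient is constant and no degree $3-2w_a$ is zero.

For any finite set of the $I_a$, this independence is detected by finitely many jets of metrics. Choose a metric that has these jets at distinct points, and constant sectional curvature $\kappa$ near another point $x$. Variations supported away from $x$ then move the values of the $I_a$ through an open set. So each degree of the equation at $x$ is a polynomial identity in independent variables $I_a$, valid for every real $\kappa$.

By isotropy, $(I_a')^{ij}(x)=c_a\kappa^{w_a}\sqrt q\,q^{ij}$ for some constants $c_a$. Define the commuting operators

$$
D_w=\sum_{w_a=w}c_a\frac{\partial}{\partial I_a}.
$$

The operator $D_w$ changes the degree by $2w-3$. Since $R(x)=6\kappa$, the equation becomes

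$$
\Big(\sum_w\kappa^wD_w\Big)^2\Psi=\big(4\kappa-\tfrac43\Lambda\big)\Psi .
$$

Its first three coefficients in $\kappa$ are

$$
D_0^2\Psi=-\tfrac43\Lambda\Psi,\qquad D_0D_1\Psi=2\Psi,\qquad(D_1^2+2D_0D_2)\Psi=0 .
$$

The last two give $4\Psi=D_0^2D_1^2\Psi=-2D_0^3D_2\Psi$. Applying this twice and using the first gives

$$
\Psi=\tfrac14\big(-\tfrac43\Lambda\big)^3D_2^2\Psi .
$$

But $D_2^2$ raises the degree by two, so $\Psi$ cannot have a nonzero lowest term. ∎

## IV. Solving the equation of a small universe with a scalar field

We return to (4), with any $d\ge2$. Let $I_1,\dots,I_r$ be *curvature integrals*, meaning local functionals of $q$ alone with weights $2w_1,\dots,2w_r>0$. Repetitions and $r=0$ are allowed. We construct a solution whose value at $\phi\equiv0$ is $\mathcal V^mI_1\cdots I_r$, for any integer $m\ge0$.

### Step 1: the special solution

Define

$$
c=2(d-1),\qquad\alpha=\pm\sqrt{d/c},\qquad\tau=\alpha\phi/d,\qquad\gamma_{ij}=e^{2\tau}q_{ij}.
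$$

Let $(\Pi^{ij},P)$ be the momenta of $(\gamma_{ij},\tau)$, and put $\Pi=\gamma_{ij}\Pi^{ij}$. Then $\pi^{ij}=e^{2\tau}\Pi^{ij}$ and $p_\phi=(\alpha/d)(P+2\Pi)$. Substitution in (1) gives $ce^{-d\tau}(G+zU)=g+zW$, where

$$
g=\frac1{\sqrt\gamma}\Big[c\Big(\Pi_{ij}\Pi^{ij}-\frac{\Pi^2}d\Big)+\frac{P^2+4P\Pi}{2d}\Big],\tag{19}
$$

$$
W=c\sqrt\gamma\,\Big[e^{-c\tau}\Big(-R(\gamma)-c\nabla^2\tau+\frac{c^2}2|\nabla\tau|^2\Big)+e^{-2d\tau}V(d\tau/\alpha)\Big].
$$

Indices and covariant derivatives now refer to $\gamma$.

Take $S_0=\int\sqrt\gamma=\int\sqrt q\,e^{\alpha\phi}$, and write $E_k=S_k'=(\Pi_k^{ij},P_k)$. By (19), $g(E_0,E_0)=0$ and $2g^\sharp E_0=(0,1)$. So (P1) is equivalent to

$$
P_k=-Q_k,\qquad Q_k=\sum_{j+l=k}g(E_j,E_l)+\delta_{k1}W\qquad(k\ge1).\tag{20}
$$

Introduce complex parameters $|\theta_a|\le1$, and let $J_k[\gamma]=\sum_{w_a=k}\theta_aI_a[\gamma]$. Define recursively

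$$
S_k[\gamma,\tau]=J_k[\gamma]-\int_0^1dt\int_\Sigma\tau\,Q_k(\gamma,t\tau).\tag{21}
$$

Each $S_k$ is a local functional and is polynomial in the $\theta_a$.

To verify (20), assume it holds below order $k$, and apply Lemma 1 to the truncated series. Then $h_N=z^k\int NQ_k+O(z^{k+1})$ and $v_N=(0,N)+O(z)$. Equation (5) gives

$$
D\Big(\int NQ_k\Big)\cdot(0,\tilde N)=D\Big(\int\tilde NQ_k\Big)\cdot(0,N).
$$

Thus $\int Q_k\,\delta\tau$ is a closed one-form in $\tau$ at fixed $\gamma$. Formula (21) is the Poincaré primitive of its negative, so (20) holds at order $k$. This proves (P1).

Under $\gamma\to s^2\gamma$ we have $W^V\to s^{d-2}W^{s^2V}$ and $J_k\to s^{d-2k}J_k$. Induction in (21) gives (P2).

The first term is

$$
S_1=J_1+\int\sqrt\gamma\,\Big[(1-e^{-c\tau})R(\gamma)-\frac{c^2}2e^{-c\tau}|\nabla\tau|^2-c\int_0^\tau e^{-2d\eta}V(d\eta/\alpha)\,d\eta\Big].\tag{22}
$$

Indeed, its derivative in $\tau$ is $-W$, and it equals $J_1$ at $\tau\equiv0$.

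It remains to prove (P3). Fix an analytic configuration $(\gamma_*,\tau_*)$ and a number $L>4\max|\tau_*|$. Choose $\ell>0$ so that $V(d\tau/\alpha)$ is holomorphic and bounded on the convex set

$$
\nu(\tau):=\frac{|\mathrm{Re}\,\tau|}L+\frac{|\mathrm{Im}\,\tau|}\ell<1 .
$$

By (21), the coefficient functions of every $S_k$ are holomorphic on this set. Let $\nu_\rho(\tau)$ be the supremum of $\nu(\tau(x))$ on the polydisc, and put

$$
\delta_\rho(\gamma,\tau)=1-2\|\gamma-1\|_\rho-\nu_\rho(\tau).
$$

For small $\rho_0$ this has the properties required in Section II. Also $\|\tau\|_\rho\le C\nu_\rho(\tau)$, and for $0\le t\le1$,

$$
\delta_\rho(\gamma,t\tau)=\delta_\rho(\gamma,\tau)+(1-t)\,\nu_\rho(\tau).\tag{23}
$$

By (22), $E_1$ has at most two derivatives and bounded coefficients. Cauchy's inequalities in $x$ give $e_1<\infty$. In the same way, $\Pi_k(\gamma,0)=\delta J_k/\delta\gamma$ is bounded by a constant times $\Delta^{-2k}$, and it is nonzero for only finitely many $k$. Here and below, $\Pi_k$ denotes the full tensor.

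Let $k\ge2$. The component $P_k$ is bounded directly by (20) and (7). For $\Pi_k$, the symmetry of $D^2S_k$ gives, for every variation $h$ of $\gamma$,

$$
\int h\cdot\big(D\Pi_k\cdot(0,N)\big)=\int N\,DP_k\cdot(h,0)=-\int N\,DQ_k\cdot(h,0).
$$

Insert the expression for $Q_k$ and use the symmetry of each $D^2S_j$. The result is the local identity

$$
D\Pi_k\cdot(0,N)=-\sum_{j+l=k}\Big[N(\partial_\gamma g)(E_j,E_l)+2D\Pi_j\cdot(Ng^\sharp E_l)\Big].\tag{24}
$$

Evaluate (24) at $(\gamma,t\tau)$ with $N=\tau$. The left side is then $\frac d{dt}\Pi_k(\gamma,t\tau)$. Write $\delta=\delta_\rho(\gamma,\tau)$ and $\bar\nu=\nu_\rho(\tau)$. By (7), (8) and (23),

$$
\|\Pi_k(\gamma,\tau)-\Pi_k(\gamma,0)\|_{\rho'}
\le Ck\Big(\frac k\Delta\Big)^{2k}\Big(\sum_{j+l=k}e_je_l\Big)\int_0^1\frac{\bar\nu\,dt}{(\delta+(1-t)\bar\nu)^{2k-1}} .
$$

The integral is at most $\delta^{-(2k-2)}/(2k-2)$, which compensates the factor $k$. Since $\delta\le1$, we obtain (9), and hence (10).

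By (23), the bound (10) holds along the whole segment $(\gamma_*,t\tau_*)$. Cover $\Sigma$ by finitely many of the smaller polydiscs. Equations (20) and (21) then give the same bound for $S_k$, with a larger $B$. Passing back to the variables $(q,\phi)$ multiplies the gradients by bounded factors.

All constants are uniform for $|\theta_a|\le1$ and under $V\to\xi V$ with $|\xi|\le1$. This proves (P3).

### Step 2: the quantum solutions

Put $w=\sum_aw_a$ and $M=m+r-2w$. Build $\Phi_n$ from (15) and (21), and define

$$
\Psi=(-1)^w\,m!\sum_{n\ge0}\frac{\partial^r\Phi_n}{\partial\theta_1\cdots\partial\theta_r}\bigg|_{\theta=0}.\tag{25}
$$

Equations (16) and (17) hold identically in $\theta$. The bound (18) and its kernel version are uniform for $|\theta_a|\le1$, so Cauchy's inequality passes them to the derivatives in (25). By the proof of Lemma 3, $\Psi$ is a convergent solution.

At $\phi\equiv0$ we have $\gamma=q$, $S_0=\mathcal V$ and $S_k=J_k$. The $J_k$ are linear in $\theta$, so only $p=r$ and $n=w$ contribute to (25). There are $r!$ ways to assign the parameters $\theta_a$ to the $r$ factors, and $M+2w-r=m$. Therefore

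$$
\Psi[q,0]=\mathcal V^mI_1\cdots I_r .
$$

Taking linear combinations gives our main result.

**Theorem 2.** *Let $\Sigma$ be a closed real-analytic manifold of dimension $d\ge2$, and let $V$ be any real-analytic potential. For every polynomial $F[q]$ in the volume and the curvature integrals, there is a size series $\Psi_F$, given by (15), (21) and (25), with the following properties.*

1. *It satisfies the Wheeler-DeWitt equation (4) at every point, and all the momentum constraints.*
2. *It satisfies $\Psi_F[q,0]=F[q]$.*
3. *For every real-analytic $(q,\phi)$ and all sufficiently small $s>0$, it converges absolutely at $(s^2q,\phi)$. Its point-split second derivative converges there uniformly on $\Sigma\times\Sigma$.*

*In particular, the space of convergent solutions is infinite dimensional.*

The simplest case is $F=1$:

$$
\Psi=1-S_0S_1+\Big(\tfrac14S_0^2S_1^2+\tfrac16S_0^3S_2\Big)+\cdots .
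$$

It can be checked directly. Write $G_{jl}=G(S_j',S_l')$. Property (P1) gives $G_{00}=0$, $2G_{01}=-U$ and $G_{11}+2G_{02}=0$. Then (3) gives $\mathcal K(-S_0S_1)=-U$, and $\mathcal K$ applied to the bracket is $US_0S_1$, as (16) requires.

## V. Conclusion and discussion

We obtained exact solutions of all the local constraints for a small universe. The metric need not be diagonal, no coordinate condition is used, and the series are proved to converge. With a scalar field, the value at $\phi=0$ can be any polynomial in the volume and the curvature integrals.

The case $d=2$ of Theorem 2 also applies to vacuum $3+1$ gravity with one spacelike, hypersurface-orthogonal Killing vector. That system reduces to $2+1$ gravity with a massless scalar [17].

The results have three limits.

- They concern the point-split operator (3). The rule $\delta(0)=0$ has been criticized [18], and we make no claim about operators that retain contact terms, such as those of [5,6].
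- Without symmetry, we need a scalar field or a three-form. For vacuum with fixed $\Lambda$, the setting of [4], our result is negative: a solution cannot be a size series of polynomial curvature integrals.
- Convergence is proved only for analytic configurations of small size.

Continuation to large volume and the construction of an inner product remain open.
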